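\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\MSm}{\mathbf{MSm}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
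\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\MST}{\mathbf{MST}}
\newcommand{\uMSm}{\mathbf{\underline{M}Sm}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\uMPST}{\mathbf{\underline{M}PST}}
\newcommand{\uMNST}{\mathbf{\underline{M}NST}}
\newcommand{\uMST}{\mathbf{\underline{M}ST}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\et}{{\textup{\'et}}}
\newcommand{\set}{{\textup{s\'et}}}
\newcommand{\Sig}[1]{\Sigma\downarrow #1}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\title[Sheaves with transfers on proper modulus pairs]{Sheaves with transfers on proper modulus pairs:\\ \'etale topology and general bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sheaf theory of Kahn, Miyazaki, Saito and Yamazaki on proper modulus pairs from fields to Noetherian bases, and from the Nisnevich topology to a family of topologies that includes an \'etale one. Among topologies defined by classes of henselian valuation rings, we determine those for which the theory holds. We also show that restriction to proper pairs, which was asserted to be exact, has infinite cohomological dimension, and we give the sharp vanishing range of its derived functors.
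\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the sheaf theory on proper modulus pairs constructed by Kahn, Miyazaki, Saito and Yamazaki in \cite{II}, on which their motives with modulus \cite{III} are built. A \emph{modulus pair} $M=(\ol M,M^\infty)$ over a base $S$ is a separated $S$-scheme of finite type with an effective Cartier divisor whose complement $M^\circ$ is smooth over $S$. It is \emph{proper} if $\ol M$ is. Modulus pairs form a category $\uMSm$ and, with finite correspondences as morphisms, a category $\uMCor$. The proper pairs span full subcategories $\MSm$ and $\MCor$. The inclusion $\tau:\MCor\to\uMCor$ gives adjoint functors
\[\tau_!:\MPST\rightleftarrows\uMPST:\tau^*\]
between additive presheaves. We write $\Ztr(M)$ for the presheaf represented by $M$. We write $\Sig M$ for the cofiltered system of pairs $N$ with a proper morphism $\ol N\to\ol M$, invertible over $M^\circ$, along which $M^\infty$ pulls back to $N^\infty$.

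Suppose for the moment that $S$ is the spectrum of a field. A presheaf $G\in\uMPST$ lies in $\uMNST$ if its restriction $G_M$ to the small Nisnevich site of each $\ol M$ is a sheaf \cite{I}. A presheaf $F\in\MPST$ lies in $\MNST$ if $\tau_!F\in\uMNST$.

\begin{theorem}[{\cite[Theorem 2]{II}}]\label{T1}
Let $S$ be the spectrum of a field.
\begin{enumerate}
\item The adjunction $(\tau_!,\tau^*)$ restricts to $\tau_\Nis:\MNST\rightleftarrows\uMNST:\tau^\Nis$, with $\tau_\Nis$ exact and fully faithful.
\item There is an exact sheafification functor $\MPST\to\MNST$, compatible with $\tau_!$.
\item For proper $M$ and $F\in\MNST$, one has $\Ztr(M)\in\MNST$ and
\[\Ext^q_{\MNST}(\Ztr(M),F)\simeq\colim_{N\in\Sig M}H^q_\Nis(\ol N,(\tau_\Nis F)_N).\]
\end{enumerate}
\end{theorem}

The statement in \cite{II} also asserts that $\tau^\Nis$ is exact. \emph{This is false.} Take $M=(\mathbf P^1,\emptyset)$, and let $U$ be the disjoint union of the two affine charts, with empty divisor. Then $\Ztr(U)\to\Ztr(M)$ is an epimorphism in $\uMNST$. Each component of a correspondence from a proper pair to $U$ has proper closure, so it maps to a point of the affine scheme $\ol U$. Hence the identity of $M$ does not lift locally on proper pairs. The proof of (3) in \cite{II} uses this exactness (see Remark \ref{error}). Our arguments do not depend on \cite{II}, and they show that Theorem \ref{T1}, as stated above, is correct.

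The method of \cite{II} rests on a cd-structure due to Miyazaki \cite{Mi} and on a compactification theorem for Nisnevich squares due to Kahn and Miyazaki \cite{KaMi}. The introduction of \cite{III} asks for a version over a base, and for an \'etale version, where the topology remained to be found. Kelly and Miyazaki \cite{KeMi} developed sheaf theory over a base, for several topologies, on the category of all pairs. We treat the category of proper pairs and its comparison with the larger one.

Let $V$ be a valuation ring over $S$, with fraction field $K$ and additive valuation $v$. If $x\in M^\circ(K)$ extends to $\Spec V\to\ol M$, let $\mu_M(x)$ be the value of a local equation of $M^\infty$. Otherwise put $\mu_M(x)=\infty$.

\begin{Definition}\label{D1}
A \emph{test class} is a class $\sV$ of henselian valued fields $(K,V)$ over $S$ which contains all those with $K$ separably closed, and is closed under isomorphisms, ultraproducts, finite extensions, and $V\mapsto V/\fp$ for primes $\fp$. It is \emph{closed under coarsening} if it is also closed under $V\mapsto V_\fp$.
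\end{Definition}

\begin{Definition}\label{D2}
The \emph{topology $t$ defined by $\sV$}, on $\uMSm$ or on $\MSm$, has as covers the finite families $\{U_i\to M\}$, \'etale on interiors, with the following property. For $(K,V)\in\sV$, every $x\in M^\circ(K)$ with $\mu_M(x)<\infty$ is the image of some $y\in U_i^\circ(K)$ with $\mu_{U_i}(y)=\mu_M(x)$. We write $\uMST_t\subset\uMPST$ and $\MST_t\subset\MPST$ for the full subcategories of $t$-sheaves.
\end{Definition}

We denote by $\Nis$, $\set$ and $\et$ the topologies defined respectively by all henselian $V$, by the strictly henselian $V$, and by the $V$ with separably closed fraction field. Then $\Nis$ is the topology of \cite{I}, and $\set$ is the \'etale topology of \cite{KeMi}. The topology $\et$ also allows finite covers ramified along the divisor (Proposition \ref{structure}). The first and third classes are closed under coarsening. So is the test class of henselian valued fields with pro-$\ell$ absolute Galois group, for a prime $\ell$.

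From now on $S$ is any separated Noetherian scheme of finite Krull dimension. Here is our main result.

\begin{theorem}[see Theorems \ref{main}, \ref{classical} and \ref{derived}]\label{T2}
Let $t$ be defined by a test class closed under coarsening, for instance $t=\Nis$ or $t=\et$.
\begin{enumerate}
\item A presheaf $F\in\MPST$ lies in $\MST_t$ if and only if $\tau_!F\in\uMST_t$. The adjunction $(\tau_!,\tau^*)$ restricts to $\tau_t:\MST_t\rightleftarrows\uMST_t:\tau^t$, with $\tau_t$ exact and fully faithful.
\item Sheafification gives exact left adjoints $a_t:\MPST\to\MST_t$ and $\ul a_t:\uMPST\to\uMST_t$ of the inclusions, and $\ul a_t\tau_!\simeq\tau_ta_t$. Both categories of sheaves are Grothendieck.
\item For proper $M$ and $F\in\MST_t$, one has $\Ztr(M)\in\MST_t$ and
\[\Ext^q_{\MST_t}(\Ztr(M),F)\simeq H^q_t(M,F)\simeq H^q_t(M,\tau_tF).\]
For $t=\Nis$ (resp.\ $t=\et$), this is the colimit over $N\in\Sig M$ of the cohomology of $(\tau_tF)_N$ on the Nisnevich site of $\ol N$ (resp.\ the Faltings site of $N^\circ\subset\ol N$).
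\item The functor $D^+(\MST_t)\to D^+(\uMST_t)$ is fully faithful. Its essential image consists of the complexes whose cohomology sheaves come from $\MST_t$. For $t=\Nis$ and $t=\et$, the same holds for unbounded complexes.
\end{enumerate}
\end{theorem}

We assume neither regularity of $S$ nor finiteness of \'etale cohomological dimension. The unbounded case of (4) uses the next theorem, which takes the place of the exactness of $\tau^\Nis$.

\begin{theorem}[see Theorems \ref{nonvanishing} and \ref{vanishing}]\label{T3}\
\begin{enumerate}
\item Let $t=\Nis$ or $\et$. For $G\in\uMST_t$ and proper $M$, one has $(R^q\tau^tG)(M)=0$ for $q>\dim\ol M$.
\item Over any field, for any test class and any $q\ge1$, the sheaf $R^q\tau^t\,\Ztr(\mathbf G_m^q,\emptyset)$ has a section of infinite order on $((\mathbf P^1)^q,\emptyset)$.
\end{enumerate}
\end{theorem}

Lastly, the hypothesis of Theorem \ref{T2} is necessary, and it singles out our \'etale topology.

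\begin{theorem}[see \S\ref{s:converse}]\label{T4}
Let $t$ be defined by an arbitrary test class.
\begin{enumerate}
\item The functor $\tau_!\tau^*$ preserves $\uMST_t$ if and only if $\uMST_t=\uMST_{t'}$ for a topology $t'$ defined by a test class closed under coarsening.
\item Suppose that this holds, and that $(Y,\emptyset)\to(X,\emptyset)$ is a $t$-cover for every finite \'etale surjection $Y\to X$. Then $t=\et$. In particular, Theorem \ref{T2}\,(1) fails for $t=\set$ over every nonempty base.
\end{enumerate}
\end{theorem}

The main tool is an inequality of \L ojasiewicz type (Theorem \ref{loj}). It compactifies a cover together with its whole \v Cech nerve, and it replaces the use of \cite{Mi,KaMi}. Its proof obtains a uniform bound from an ultraproduct, a device familiar from \cite{BDLD}. The local rings of \S\ref{s:structure} go back to Temkin \cite{Te} and, for modulus pairs, to \cite{KeMi}. The distinction between $\set$ and $\et$ parallels the one between strongly \'etale and \'etale sites of adic spaces in H\"ubner's work \cite{Hu}. The contraction of the \v Cech complex in \S\ref{s:cech} is Voevodsky's \cite[\S3.1]{Vo}.

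\subsection*{Notation and conventions}
$\Sch$ denotes separated $S$-schemes of finite type, and $\Sm$ the smooth ones. A \emph{valued field} is a field $K$ with a valuation ring $V$, possibly $V=K$, and a morphism $\Spec V\to S$. A \emph{valued point} of $X\in\Sch$ is an $S$-morphism $x:\Spec K\to X$. It is \emph{centred} on $P\supset X$ if it extends to $\Spec V\to P$. For a ring $V\subset R\subset K$, we call $(K,R)$ a \emph{coarsening} of $(K,V)$ and $(R/\fm_R,V/\fm_R)$ its \emph{residue}. If $(K,V)$ is henselian, so are these, and so is any subfield that is separably closed in $K$; see \cite[Chapter 4]{EP}.

Presheaves take values in abelian groups. A presheaf is \emph{locally zero} if its associated sheaf vanishes. We often replace a finite covering family by its disjoint union. We use \emph{Cartan's criterion} \cite[expos\'e V, \S4]{SGA4}: a sheaf has no higher cohomology on any object if its augmented \v Cech complexes are exact for all covers in a pretopology generating the topology. Injective sheaves have this exactness property.

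\section{Modulus pairs and valued points}

\subsection{Divisorial functions}
A \emph{model} of $X\in\Sch$ is a proper $S$-scheme $P$ containing $X$ as the complement of an effective Cartier divisor. Models exist, by Nagata compactification and blowing up. Given $X\to Y$ and models $P$ of $X$ and $Q$ of $Y$, the schematic closure of $X$ in $P\times_SQ$ is a model of $X$ mapping to both. Every point of a model is the centre of a valued point of $X$.

Let $D$ be an effective Cartier divisor on a model, disjoint from $X$. It defines a function on valued points of $X$, whose value at $x$ is the valuation of a local equation of $D$ at the centre of $x$. Let $\Div^+(X)$ be the monoid of these functions, and $\Div(X)$ the group of their differences. Both are contravariant in $X$, and \emph{we usually omit pull-backs from the notation}. Values do not change under extension of valued fields. Under coarsening they are replaced by their images in the quotient of the value group.

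\begin{lemma}\label{lattice}
If $\phi\in\Div(X)$, then $\max(\phi,0)\in\Div^+(X)$. In particular $\Div(X)$ is closed under $\max$ and $\min$, and $\Div^+(X)=\{\phi\mid\phi\ge0\}$.
\end{lemma}

\begin{proof}
Write $\phi=d_1-d_2$, with $d_i$ given by divisors $D_i$ on one model. The exceptional divisor $E$ of the blow-up of $D_1\cap D_2$ defines $\min(d_1,d_2)$. So the effective divisor $D_1-E$ defines $\max(\phi,0)$.
\end{proof}

\subsection{An inequality of \L ojasiewicz type}
Let $(K,V)$ be the ultraproduct of valued fields $(K_i,V_i)$ along an ultrafilter $\mathcal U$. Both $S$ and any $X\in\Sch$ have finite affine covers, and $X$ is of finite presentation. Hence $(K,V)$ is a valued field over $S$, and
\begin{equation}\label{los}
X(K)=\prod\nolimits_{\mathcal U}X(K_i),\qquad X(V)=\prod\nolimits_{\mathcal U}X(V_i).
\end{equation}
Thus $x=(x_i)$ is centred on a given object of $\Sch$ if and only if almost all $x_i$ are. For $\phi\in\Div(X)$, the condition $\phi(x)\le0$ says that $x$ is centred on the complement of a divisor defining $\max(\phi,0)$. So it too holds for $x$ if and only if it holds for almost all $x_i$.

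\begin{thm}\label{loj}
Let $\sV$ be a class of valued fields closed under ultraproducts and coarsening. Let $Y\to X$ be a morphism in $\Sch$, $\phi\in\Div(Y)$ and $c\in\Div^+(X)$. Suppose that, for $(K,V)\in\sV$, every $x\in X(K)$ with $c(x)=0$ has a preimage $y\in Y(K)$ with $\phi(y)\le0$. Then there is an $n\ge1$ such that, for $(K,V)\in\sV$, every $x\in X(K)$ has a preimage $y\in Y(K)$ with
\[\phi(y)\le n\,c(x).\]
\end{thm}

\begin{proof}
Otherwise, choose a counterexample $x_n$ for each $n$. Let $x\in X(K)$ be their ultraproduct along a nonprincipal ultrafilter. Coarsen the valuation of $K$ by dividing the value group by the convex subgroup generated by $c(x)$. The result lies in $\sV$, and $c(x)$ becomes $0$. So $x$ has a preimage $y\in Y(K)$ with $\phi(y)\le0$ for the coarsened valuation. For the original valuation, this means that $\phi(y)\le m\,c(x)$ for some $m$. By \eqref{los}, almost all $x_n$ have a preimage $y_n$ with $\phi(y_n)\le m\,c(x_n)$. For $n\ge m$ this is a contradiction.
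\end{proof}

The case $Y=X$ is essentially a lemma of Miyazaki, recalled in \cite[\S1.4]{KaMi}.

\subsection{Categories of modulus pairs}
For $d,c\in\Div^+(X)$, let $d+\infty c$ be the function equal to $d$ where $c=0$, and to $\infty$ elsewhere. We call it a \emph{modulus} on $X$ if $d+c$ vanishes only at valued points centred on $X$. It is \emph{finite} if $c=0$.

\begin{lemma}\label{moduli}
Let $X\in\Sm$. The moduli (resp.\ finite moduli) on $X$ are exactly the functions $\mu_M$ for the pairs (resp.\ proper pairs) $M$ with $M^\circ=X$.
\end{lemma}

\begin{proof}
Given $M$, compactify $\ol M$. Blow up the complement of $\ol M$, and then the schematic closure of $M^\infty$. This gives a model $P$ of $X$ and effective Cartier divisors $C,D$ with $\ol M=P-|C|$, $D|_{\ol M}=M^\infty$ and $X=P-|C+D|$. Their functions satisfy $\mu_M=d+\infty c$. Conversely, let a modulus be given by divisors $D,C$ on a model $P$. Then $X=P-|C+D|$, and we take $\ol M=P-|C|$ with the restriction of $D$.
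\end{proof}

We use the finite relative cycles of Suslin and Voevodsky, with integer coefficients. For $X$ Noetherian and $Z$ separated of finite type over $X$, they form a group $c_0(Z/X)$ of cycles $\alpha$ on $Z$ whose support $|\alpha|$ is finite over $X$. Over a field this is the group of zero-cycles. We need the following facts; see \cite[\S3]{SV} and \cite[\S\S8.1, 8.2, 9.1, 10.2]{CD}.
\begin{itemize}
\item[(C1)] There are push-forwards along $X$-morphisms $Z\to Z'$ and base changes along arbitrary $X'\to X$. They are functorial and commute with each other. The support of a push-forward lies in the image of the support. The support of a base change lies in its preimage, with equality if $X'\to X$ is \'etale. For $Z'\subset Z$ closed, $c_0(Z'/X)$ is the subgroup of cycles supported on $Z'$.
\item[(C2)] The groups $\Cor(X,Y)=c_0(X\times_SY/X)$ define an additive category, and graphs define a functor to it. Composition with a graph is push-forward or base change. In general $|\beta\circ\alpha|$ lies in the image of $|\alpha|\times_Y|\beta|$.
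\item[(C3)] $\Cor(-,Y)$ is an \'etale sheaf. A finite \'etale morphism $p$ has a transpose, and $p\circ{}^tp=\deg p$.
\end{itemize}

\begin{defn}
A morphism $M\to N$ in $\uMSm$ is a morphism $M^\circ\to N^\circ$ with $\mu_M\ge\mu_N$ on $M^\circ$. A morphism $M\to N$ in $\uMCor$ is an $\alpha\in\Cor(M^\circ,N^\circ)$ which is \emph{admissible}: $\mu_M\ge\mu_N$ at every valued point of $|\alpha|$.
\end{defn}

Admissibility is preserved by composition, by (C2) and extension of valuations. A pair is determined up to canonical isomorphism by $(M^\circ,\mu_M)$, and we often specify it in this way.

\begin{remark}
Over a field these are the categories of \cite{I,II}. There one requires of each component $Z$ of $\alpha$ that its closure $\ol Z\subset\ol M\times\ol N$ be proper over $\ol M$, and that a local equation of $M^\infty-N^\infty$ be integral over $\sO_{\ol Z}$. These conditions imply admissibility, by the valuative criterion. Conversely, both can be tested on the valuation rings of the function field of $Z$ (for properness, see \cite[II, 7.3.10]{EGA}).
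\end{remark}

A morphism $U\to M$ is \emph{\'etale} if $U^\circ\to M^\circ$ is. It is \emph{minimal} if $\mu_U=\mu_M$ wherever $\mu_U<\infty$. It is \emph{ambient} if it extends to $\ol U\to\ol M$. If $Y\to M^\circ$ is finite \'etale, then $\mu_M$ pulls back to a modulus on $Y$. In that case $(Y,\mu_M)\to M$ is minimal, and its transpose is admissible.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item If $U\to M$ is \'etale and $N\to M$ is arbitrary, then $U\times_MN=(U^\circ\times_{M^\circ}N^\circ,\max(\mu_U,\mu_N))$. It is proper if $U$ and $N$ are. It is minimal over $N$ if $U$ is minimal over $M$.
\item For $U\to M$, the function equal to $\mu_U$ where $\mu_U=\mu_M$, and to $\infty$ elsewhere, is a modulus on $U^\circ$. It defines $U^{\min}\to U$, and $U^{\min}\to M$ is minimal.
\item Any $U\to M$ becomes ambient after replacing $U$ by an isomorphic pair. If it is minimal, we can also arrange that $U^\infty$ is the pull-back of $M^\infty$.
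\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu_U=d_U+\infty c_U$, and similarly for $M$ and $N$. The function in (1) is the modulus $\max(d_U,d_N)+\infty(c_U+c_N)$, and the assertions follow at once. The function in (2) is $d_U+\infty(c_U+|d_U-d_M|)$.

For (3), write $\ol M=P-|C|$ as in Lemma \ref{moduli}. Realize $d_U,c_U$ by divisors $D_U,C_U$ on a model $P'$ of $U^\circ$ over $P$. Since $c_U=0$ implies $c_M=0$, the scheme $P'-|C_U|$ maps to $\ol M$. In the minimal case $\mu_U=d_M+\infty c_U$, so we may take $d_U=d_M$.
\end{proof}

We always choose minimal morphisms in the form given by (3).

\subsection{Presheaves}
Given a presentation $\mu_M=d+\infty c$, we have proper pairs
\[M^{[r]}=(M^\circ,d+rc)\qquad(r\ge1)\]
and morphisms $M\to M^{[r+1]}\to M^{[r]}$. We also write $\tau_!$ for left Kan extension along $\MSm\to\uMSm$. Over a field the next lemma is in \cite[\S2.4]{I}.

\begin{lemma}\label{kan}
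With or without transfers, $\tau_!F(M)=\colim_rF(M^{[r]})$. Hence $\tau_!$ is exact and fully faithful, $\tau^*\tau_!\simeq\mathrm{Id}$, and $\tau_!$ commutes with forgetting transfers.
\end{lemma}

\begin{proof}
Let $N$ be proper and $\alpha\in\uMCor(M,N)$. On $|\alpha|$ we have $\mu_N-d\le0$ wherever $c=0$. Apply Theorem \ref{loj} to the identity of $|\alpha|$ and the class of all valued fields. It gives $\mu_N\le d+rc$ on $|\alpha|$ for some $r$. Thus $\uMCor(M,N)=\colim_r\MCor(M^{[r]},N)$, and likewise for $\uMSm$. This is the formula for representable $F$, and both sides commute with colimits in $F$.
\end{proof}

\section{Topologies on modulus pairs}

In this section $\sV$ is a test class and $t$ is its topology.

\subsection{Covers}
A \emph{point of $M$} is a valued point $x$ of $M^\circ$ with $\mu_M(x)<\infty$. It is a \emph{$\sV$-point} if its valued field lies in $\sV$. It is \emph{tight} if $\mu_M(x)$ generates the value group as a convex subgroup. It \emph{lifts} to $U\to M$ if it has a preimage $y\in U^\circ(K)$ with $\mu_U(y)=\mu_M(x)$. For minimal $U$, this says that $\Spec V\to\ol M$ lifts to $\ol U$.

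By Lemma \ref{basic}\,(1), the $t$-covers form pretopologies on $\uMSm$ and on $\MSm$. A point lifts to $U$ if and only if it lifts to $U^{\min}$. So the minimal covers form a pretopology on $\uMSm$ generating the same topology. Every $\Nis$-cover is a $t$-cover, and every $t$-cover is an $\et$-cover.

\begin{lemma}\label{glue}
Let $R$ be a henselian local ring with residue field $K$. Let $V$ be a valuation ring of $K$, and $B\subset R$ its preimage. Let $U\to M$ be minimal and \'etale, and let $\Spec B\to\ol M$ send $\Spec R$ into $M^\circ$. Then every lift of $\Spec V\to\ol M$ to $\ol U$ extends to $\Spec B$.
\end{lemma}

\begin{proof}
The ring $B$ is local, with the same closed point as $V$. Choose affine neighbourhoods $\Spec\Lambda'\to\Spec\Lambda$ of its images in $\ol U$ and $\ol M$, with $M^\infty$ defined by $\varpi\in\Lambda$. Since $\Lambda'[1/\varpi]$ is \'etale over $\Lambda[1/\varpi]$, the map $\Lambda'\to V\subset K$ lifts to a $\Lambda$-algebra map $\Lambda'\to R$. Its image lies in $B$.
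\end{proof}

\begin{lemma}\label{compact}
Let $(U_i\to M)_{i\in I}$ be \'etale morphisms such that every tight $\sV$-point of $M$ lifts to some $U_i$. Then a finite subfamily is a $t$-cover.
\end{lemma}

\begin{proof}
We may assume that the $U_i$ are minimal. Let $x$ be any $\sV$-point of $M$, and let $\varpi\in V$ be a local equation of $M^\infty$. Put $R=V[1/\varpi]$. The residue $(R/\fm_R,V/\fm_R)$ carries a tight $\sV$-point of $M$. This point lifts, so $x$ lifts by Lemma \ref{glue}.

Suppose that, for each finite $J\subset I$, some $\sV$-point $x_J$ lifts to no $U_i$ with $i\in J$. Take an ultrafilter containing all the sets $\{J\mid i\in J\}$. By \eqref{los}, the ultraproduct of the $x_J$ is a $\sV$-point lifting to no $U_i$. This is a contradiction.
\end{proof}

\subsection{The Nisnevich and \'etale topologies}\label{s:structure}
For an \'etale morphism $\ol W\to\ol N$ in $\Sch$, we write $W=(\ol W,N^\infty|_{\ol W})$.

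\begin{prop}\label{structure}
Let $U\to M$ be \'etale.
\begin{enumerate}
\item It is a $\Nis$-cover (resp.\ an $\set$-cover) if and only if there are $N\in\Sig M$ and a Nisnevich (resp.\ \'etale) cover $\ol W\to\ol N$ such that $W\to M$ factors through $U$.
\item It is an $\et$-cover if and only if there are $N\in\Sig M$, a Nisnevich cover $\ol W\to\ol N$ and a finite \'etale surjection $Y\to W^\circ$ such that $(Y,\mu_W)\to M$ factors through $U$.
\end{enumerate}
In particular, over a field $\uMST_\Nis=\uMNST$.
\end{prop}

\begin{proof}
The conditions are sufficient, by Hensel's lemma. For the converse, assume that $U\to M$ is minimal. Call $z\in\ol N$ \emph{good} if the required factorization exists over a Nisnevich neighbourhood $\ol W$ of $z$; for $\set$, use \'etale neighbourhoods. Such a $\ol W$ also serves for a dense open subset of $\ol{\{z\}}$. So the good points form an open set in the constructible topology, which is compact and Hausdorff. It therefore suffices to find an $N$ with only good points. Preimages of good points are good. If there is no such $N$, compactness gives a compatible system $(z_N)$ of points that are not good.

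Put $A=\colim_N\sO_{\ol N,z_N}$, and let $\varpi\in A$ be a local equation of $M^\infty$. It is a nonzerodivisor. A finitely generated ideal of $A$ containing a power of $\varpi$ is principal, since we can blow it up within $\Sig M$. If $\varpi$ is a unit, put $\fp=\fm_A$. Otherwise put $\fp=\bigcap_n\varpi^nA$. If $b\notin\varpi^nA$, then the principal ideal $(b,\varpi^n)$ is generated by $b$. Thus every element outside $\fp$ divides a power of $\varpi$, and of two such elements one divides the other. Moreover $\varpi\fp=\fp$. In both cases it follows that $A/\fp$ is a valuation ring with fraction field $(A/\fp)[1/\varpi]$.

Let $B$ be the henselization of $A$; for $\set$, take the strict henselization. Put $I=\fp B$. Then $V=B/I$ is the (strict) henselization of $A/\fp$. It is a valuation ring with the same value group \cite[Tag 0ASK]{St}, so its fraction field is $K=V[1/\varpi]$. Since $\varpi I=I$, the set $I$ is an ideal of $R=B[1/\varpi]$ with quotient $K$, and $B$ is the preimage of $V$. The pair $(B,I)$ is henselian. By Gabber's criterion \cite[Tag 09XI]{St}, this property depends only on the non-unital ring $I$. So $R$ is a henselian local ring with residue field $K$.

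In case (1), $\Spec V\to\ol M$ lifts to $\ol U$. By Lemma \ref{glue}, so does $\Spec B\to\ol M$. This lift spreads out to a neighbourhood of some $z_N$, a contradiction.

In case (2), a lift exists over the valuation ring $V'$ of a finite separable extension $K'/K$. Let $R'$ be the finite \'etale local $R$-algebra with residue field $K'$, and $B'\subset R'$ the preimage of $V'$. Lemma \ref{glue} gives a map $\Lambda'\to B'$, where $\Spec\Lambda'$ is open in $\ol U$. Every element of $B'$ is integral over $B$: its characteristic polynomial over $R$ reduces to that of an element of $V'$, so it has coefficients in $B$. We now descend $R'$, the map $\Lambda'\to R'$, and integral equations for generators of $\Lambda'$. We get an affine Nisnevich neighbourhood $\ol W$ of some $z_N$, a finite \'etale surjection $Y\to W^\circ$, and a map $\Lambda'\to\sO(Y)$ whose image is integral over $\sO(\ol W)$. Every point of $(Y,\mu_W)$ is then centred on $\ol U$. So $(Y,\mu_W)\to M$ factors through $U$, again a contradiction.
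\end{proof}

\subsection{Finite morphisms}\label{s:finite}
Let $x$ be a tight point of $N$ over a henselian valued field $(K,V)$. A \emph{neighbourhood} of $x$ is an affine scheme $X'$, \'etale over $N^\circ$, with a point $x'\in X'(K)$ above $x$. The colimit $A$ of the rings $\sO(X')$ is henselian local. Its residue field $\kappa$ is the separable closure in $K$ of the residue field of the image of $x$. So $\kappa$ is a henselian valued field, and its finite extensions are valued fields in a unique way.

\begin{lemma}\label{spread}
Let $(X',x')$ be a neighbourhood of $x$, let $Z\to X'$ be finite, and let $s:Z\to U^\circ$ be a morphism to the interior of a pair. Suppose that $\mu_U(s(z))<\infty$ for each closed point $z$ of $Z\times_{X'}\Spec A$. After passing to a finer neighbourhood, there is a modulus $\mu'$ on $X'$ such that $(X',\mu')\to N$ is minimal, $x$ lifts to it, and $s^*\mu_U<\infty$ wherever $\mu'<\infty$.
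\end{lemma}

\begin{proof}
Write $Z\times_{X'}\Spec A=\coprod\Spec B_i$, with $B_i$ local. Let $S_0\subset S$ be an affine open containing the image of $\Spec V$. Let $\Spec\Lambda_i\subset\ol U$ be an affine open over $S_0$ containing the centre of the image of the closed point of $\Spec B_i$. Then $s$ gives maps $\Lambda_i\to B_i$.

Let $A^+\subset A$ be the preimage of $V\cap\kappa$, and let $b$ lie in the image of $\Lambda_i$. Its residue class is integral over $V\cap\kappa$. So $P(b)\in\fm_{B_i}$ for some monic $P\in A^+[T]$. An element of $\fm_{B_i}=\sqrt{\fm_AB_i}$ satisfies a monic equation whose other coefficients lie in $\fm_A\subset A^+$. Hence $b$ is integral over $A^+$.

The $\Lambda_i$ are finitely generated over $\sO(S_0)$. After refining $X'$, we therefore have $Z=\coprod Z_i$ with $s(Z_i)\subset\Spec\Lambda_i$, and a morphism $h:X'\to\mathbf A^m_{S_0}$ with the following properties: $h(x')$ is centred on $\mathbf A^m_{S_0}$, and each $s^*\Lambda_i$ is integral over $\sO(\mathbf A^m_{S_0})$. Choose finite moduli $\nu_0$ on $\mathbf A^m_{S_0}$ and $\nu$ on $X'$, and write $\mu_N=d+\infty c$. By tightness, $\nu(x')\le n\,d(x)$ for some $n$. Then
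\[\mu'=d+\infty\bigl(c+h^*\nu_0+\max(0,\nu-nd)\bigr)\]
is a modulus with $\mu'(x')=\mu_N(x)$. Where it is finite we have $h^*\nu_0=0$, and then $s^*\Lambda_i$ maps to the valuation ring.
\end{proof}

\begin{prop}\label{finite}
Let $Z\to N^\circ$ be finite, and let $g:Z\to M^\circ$ satisfy $\mu_M\le\mu_N$ on $Z$. For every $t$-cover $U\to M$, there are a $t$-cover $N'\to N$ and a lift $s:Z\times_{N^\circ}N'^\circ\to U^\circ$ of $g$ with $s^*\mu_U\le\mu_{N'}$.
\end{prop}

\begin{proof}
Assume that $U\to M$ is minimal, and let $x$ be a tight $\sV$-point of $N$. Write $Z\times_{N^\circ}\Spec A=\coprod\Spec B_i$, with $B_i$ henselian local with residue field $\kappa_i$. Since $\kappa$ is separably closed in $K$, the ring $L_i=(\kappa_i\otimes_\kappa K)_{\mathrm{red}}$ is a field in which $\kappa_i$ is separably closed. It is finite over $K$, so it lies in $\sV$. The point of $M$ over $L_i$ given by $g$ therefore lifts to $U$. As $U^\circ\to M^\circ$ is \'etale, the lift is defined over $\kappa_i$ and extends to $B_i$.

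Spread out these lifts and apply Lemma \ref{spread}. We obtain a minimal \'etale $N_x\to N$ to which $x$ lifts, and a lift $s$ over it. Wherever $\mu_{N_x}<\infty$, minimality gives $s^*\mu_U=\mu_M\le\mu_N=\mu_{N_x}$. By Lemma \ref{compact}, finitely many $N_x$ cover $N$.
\end{proof}

\subsection{Compactification of covers}
For an \'etale $U\to M$, let $U_\bullet$ be its augmented \v Cech nerve, with $U_{-1}=M$ and $U_0=U$.

\begin{thm}\label{compactify}
Suppose that $\sV$ is closed under coarsening, and let $U\to M$ be a minimal $t$-cover. There are presentations of $\mu_M$ and $\mu_U$ for which each $U^{[r]}\to M^{[r]}$ is a $t$-cover in $\MSm$ and, for every presheaf $F$ on $\MSm$,
\[\tau_!F(U_\bullet)=\colim_rF\bigl((U^{[r]})_\bullet\bigr).\]
\end{thm}

\begin{proof}
Write $\mu_M=d+\infty c$ and $\mu_U=d+\infty e$. A $\sV$-point of $M$ has a preimage with $e=0$. By Theorem \ref{loj}, there is an $n$ such that every valued point of $M^\circ$ over a member of $\sV$ has a preimage with $e\le nc$. Replace $c$ by $nc$, and $e$ by $\max(e,nc)$. This changes neither $\mu_M$ nor $\mu_U$. Now $e\ge c$, and every such valued point has a preimage with $e=c$. Hence
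\[U^{[r]}=(U^\circ,d+re)\longrightarrow M^{[r]}=(M^\circ,d+rc)\]
is a $t$-cover for all $r$.

Let $e_p$ be the maximum of the $p+1$ pull-backs of $e$ to $U_p^\circ$. By Lemma \ref{basic}\,(1), the modulus of $U_p$ is $d+\infty e_p$, and that of $(U^{[r]})_p$ is $d+re_p$. We conclude by Lemma \ref{kan}.
\end{proof}

\begin{lemma}\label{interior}
Every \'etale surjection $X'\to M^\circ$ in $\Sm$ is the interior of an $\et$-cover $M'\to M$, with $M'$ proper if $M$ is.
\end{lemma}

\begin{proof}
By base change from $M^{[1]}$, we may assume that $M$ is proper. Choose a finite modulus $\nu$ on $X'$. Over a separably closed field, a point with $\mu_M=0$ extends to $\Spec V\to M^\circ$. This morphism lifts to $X'$, so the point has a preimage with $\nu=0$. Apply Theorem \ref{loj} with $\phi=\nu$ and $c=\mu_M$. For the resulting $n$, the finite modulus $\mu_M+\max(0,\nu-n\mu_M)$ on $X'$ defines a cover.
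\end{proof}

\section{Sheaves on $\MSm$ and $\MCor$}

\subsection{Sheaves on $\MSm$}

\begin{thm}\label{plain}
Suppose that $\sV$ is closed under coarsening, and let $F$ be a presheaf on $\MSm$.
\begin{enumerate}
\item The functor $\tau^*$ preserves sheaves, and $F$ is a sheaf if and only if $\tau_!F$ is.
\item $F$ is locally zero if and only if $\tau_!F$ is. The functor $\tau_!$ commutes with sheafification, and is exact on sheaves.
\item If $F$ is a sheaf, then $H^q_t(M,\tau_!F)\simeq\colim_rH^q_t(M^{[r]},F)$ for all $M\in\uMSm$. For proper $M$ this is $H^q_t(M,F)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The functor $\tau$ preserves covers and their fibre products, so $\tau^*$ preserves sheaves. By Theorem \ref{compactify} and the exactness of filtered colimits, so does $\tau_!$. Finally $F=\tau^*\tau_!F$.

(2) Let $F$ be locally zero. A section of $\tau_!F(M)$ comes from some $M^{[r]}$ and dies on a cover of $M^{[r]}$, which we pull back to $M$. Conversely, let $M$ be proper, and let $\sigma\in F(M)$ die in $\tau_!F(U)$ for a minimal cover $U$. Then $\sigma$ dies on some $U^{[r]}$, and this covers $M^{[r]}=M$ by Theorem \ref{compactify}. Now apply the exact functor $\tau_!$ to the map from $F$ to its associated sheaf. The result is a map to a sheaf, with locally zero kernel and cokernel. This proves the remaining assertions.

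(3) Both sides are $\delta$-functors in $F$, and they agree for $q=0$. Let $F$ be injective. Then the right side vanishes for $q>0$. By Theorem \ref{compactify}, the augmented \v Cech complexes of $\tau_!F$ for minimal covers are exact. So the left side vanishes for $q>0$ too, by Cartan's criterion.
\end{proof}

\subsection{Exactness of the \v Cech complex}\label{s:cech}
Here $\sV$ is any test class.

\begin{prop}\label{cech}\
\begin{enumerate}
\item $\Ztr(M)$ is a $t$-sheaf on $\uMSm$.
\item For a $t$-cover $U\to M$, the complex $\cdots\to\Ztr(U_1)\to\Ztr(U_0)\to\Ztr(M)\to0$ has locally zero homology on $\uMSm$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A cover $N'\to N$ is surjective on interiors, as one sees with trivial valuations. So by (C3), a compatible section on $N'$ descends uniquely to some $\alpha\in\Cor(N^\circ,M^\circ)$. Let $(x,m)$ be a valued point of $|\alpha|$ with $\mu_N(x)<\infty$. We may assume that its field is algebraically closed, so that $x$ lifts to a point $x'$ of $N'$. By (C1), $(x',m)$ lies in the support of $\alpha|_{N'}$. Hence $\mu_N(x)=\mu_{N'}(x')\ge\mu_M(m)$.

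(2) Let $\alpha\in\uMCor(N,U_p)$ have zero boundary, with $p\ge-1$. Let $Z\subset N^\circ\times_SM^\circ$ be the image of $|\alpha|$. It is finite over $N^\circ$, and $\mu_M\le\mu_N$ on it. By (C1), $\alpha$ lies in $c_0(Z\times_{M^\circ}U_p^\circ/N^\circ)$. By Proposition \ref{finite}, after replacing $N$ by a cover there is a morphism $s:Z\to U^\circ$ over $M^\circ$ with $s^*\mu_U\le\mu_N$. The maps
\[h(z,u_0,\dots,u_p)=(z,s(z),u_0,\dots,u_p)\]
form an extra degeneracy of $Z\times_{M^\circ}U_\bullet^\circ$ over $N^\circ$. So $\alpha$ is the boundary of $h_*\alpha$. This cycle is admissible, since $h^*\mu_{U_{p+1}}=\max(s^*\mu_U,\mu_{U_p})\le\mu_N$ on $|\alpha|$.
\end{proof}

\subsection{Sheaves with transfers}

\begin{prop}\label{gabriel}
For any test class, the inclusion $\uMST_t\to\uMPST$ has an exact left adjoint $\ul a_t$, which is sheafification on underlying presheaves. The category $\uMST_t$ is Grothendieck. It is determined by the class of locally zero objects of $\uMPST$. Its injective objects have exact augmented \v Cech complexes, and
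\[\Ext^q_{\uMST_t}(\Ztr(M),G)\simeq H^q_t(M,G).\]
If $\sV$ is closed under coarsening, the same holds for $\MST_t\subset\MPST$.
\end{prop}

\begin{proof}
The locally zero objects form a localizing Serre subcategory $\mathcal N$ of $\uMPST$. Call $G$ \emph{closed} if $\Hom(-,G)$ inverts the maps with kernel and cokernel in $\mathcal N$. By \cite[chapitre III]{Ga}, the closed objects form a Grothendieck category. Its inclusion has an exact left adjoint $L$, and $G\to LG$ has kernel and cokernel in $\mathcal N$.

By Proposition \ref{cech}\,(2), a closed object is a sheaf. Hence the presheaf underlying $LG$ is the sheafification of $G$. In particular a sheaf satisfies $G\simeq LG$. So $\uMST_t$ is the category of closed objects, and forgetting transfers is exact on it.

An injective $I\in\uMST_t$ is injective in $\uMPST$, because $L$ is exact. Also $\Hom(-,I)$ kills $\mathcal N$. By Proposition \ref{cech}\,(2), the augmented \v Cech complexes of $I$ are exact. Cartan's criterion now gives the formula for $\Ext$.

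If $\sV$ is closed under coarsening, Proposition \ref{cech} holds on $\MSm$ as well. This follows from Theorem \ref{plain}, since $\tau_!$ is exact and $\tau_!\Ztr(M)=\Ztr(M)$. So the same proof applies.
\end{proof}

\begin{thm}\label{main}
Suppose that $\sV$ is closed under coarsening. Then Theorem \ref{T2}\,(1), (2) and the first sentence of (3) hold. For $G\in\uMST_t$, the sheaf $R^q\tau^tG$ is associated with the presheaf $M\mapsto H^q_t(M,G)$ on $\MSm$. Moreover
\begin{equation}\label{acyclic}
R^q\tau^t(\tau_tF)=0\qquad\text{for }F\in\MST_t\text{ and }q>0.
\end{equation}
\end{thm}

\begin{proof}
Both $\tau_!$ and sheafification commute with forgetting transfers. So the first assertion follows from Lemma \ref{kan}, Theorem \ref{plain} and Propositions \ref{cech} and \ref{gabriel}. For an injective resolution $G\to I^\bullet$, the cohomology presheaves of $\tau^*I^\bullet$ are the $H^q_t(-,G)$; this describes $R^q\tau^tG$. For $G=\tau_tF$ they are the cohomology presheaves of $F$ on $\MSm$, by Theorem \ref{plain}\,(3). These are locally zero for $q>0$.
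\end{proof}

In particular, over a field $\MST_\Nis=\MNST$.

\subsection{Relation with classical cohomology}

\begin{lemma}\label{sites}
Let $u:\mathcal C\to\mathcal D$ be a functor between sites which preserves covers and their base changes. Suppose that each cover of each $u(X)$ is refined by the image of a cover of $X$. Then $H^q(X,G\circ u)\simeq H^q(u(X),G)$ for every sheaf $G$.
\end{lemma}

\begin{proof}
The functor $G\mapsto G\circ u$ preserves sheaves, and it is exact by the refinement property. By Cartan's criterion it takes injective sheaves to acyclic ones.
\end{proof}

Let $E_\Nis(N)$ be the Nisnevich site of \'etale morphisms $\ol W\to\ol N$ in $\Sch$, and put $u(\ol W)=W$. Let $E_\et(N)$ be the \emph{Faltings site} of $N^\circ\subset\ol N$ (see \cite{AG}). Its objects $(Y,\ol W)$ consist of such a $\ol W$ and a finite \'etale $Y\to W^\circ$. Its covers are generated by finite families of two kinds:
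\begin{itemize}
\item $\{(Y_i,\ol W)\}$, where the $Y_i$ cover $Y$;
\item $\{(Y\times_{\ol W}\ol W_i,\ol W_i)\}$, where the $\ol W_i$ form an \'etale cover of $\ol W$.
\end{itemize}
Put $u(Y,\ol W)=(Y,\mu_W)$. In both cases $u:E_t(N)\to\uMSm$ preserves fibre products and covers. We write $G_N=G\circ u$.

\begin{thm}\label{classical}
Let $t=\Nis$ or $\et$. For every $t$-sheaf $G$ on $\uMSm$ and every $M$,
\[H^q_t(M,G)\simeq\colim_{N\in\Sig M}H^q(E_t(N),G_N).\]
\end{thm}

The case $t=\Nis$ is known \cite{I,KeMi}; the proof below covers both cases.

\begin{proof}
The sites $E_t(N)$ have finite limits and finite covers, and the transition functors preserve both. Let $E$ be their colimit. The functors $u$ induce $u:E\to\uMSm$. The right side is $H^q(E,G\circ u)$, by continuity of cohomology \cite[expos\'e VI, \S8.7]{SGA4}. It remains to check the refinement property of Lemma \ref{sites}.

Let $\ol W\to\ol N$ be \'etale and $W_1\in\Sig W$. We claim that $\ol W'=\ol W\times_{\ol N}\ol N'$ dominates $\ol W_1$ for some $N'\in\Sig N$. By the flattening theorem \cite[I, 5.2.2]{RG}, choose $N'$ such that the strict transform $\ol W_1'$ of $\ol W_1$ is flat over $\ol N'$. Then $\ol W_1'\to\ol W'$ is flat and proper, and it is an isomorphism over a dense open subset. So it is an isomorphism, which proves the claim.

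For $t=\Nis$, the refinement property now follows from Proposition \ref{structure}\,(1). For $t=\et$, apply Proposition \ref{finite} with $Z=Y$. It shows that a cover of $(Y,\mu_W)$ is refined by the pull-back of a cover of $W$. Then apply Proposition \ref{structure}\,(2) and the claim.
\end{proof}

\section{The derived functors of $\tau^t$}

\subsection{Non-vanishing}

\begin{lemma}\label{torsion}
For $G\in\uMST_\et$, the kernel of $H^q_\Nis(M,G)\to H^q_\et(M,G)$ is torsion.
\end{lemma}

\begin{proof}
Let $G\to I^\bullet$ be an injective resolution in $\uMST_\et$. Its terms are $\Nis$-acyclic by Proposition \ref{gabriel}, so $H^q_\et(M,G)=\mathbb H^q_\Nis(M,I^\bullet)$. For $r>0$, the presheaf with transfers $H^r(I^\bullet)$ is $\et$-locally zero. By Proposition \ref{structure}\,(2) and (C3), each of its sections is $\Nis$-locally killed by a positive integer. So its $\Nis$-sheafification is a torsion sheaf. This sheaf has torsion cohomology, by Theorem \ref{classical} and the commutation of Nisnevich cohomology with filtered colimits. We conclude by the hypercohomology spectral sequence.
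\end{proof}

\begin{thm}\label{nonvanishing}
Let $S=\Spec k$ and $q\ge1$. Let $j:Y=\mathbf G_m^q\to X=(\mathbf P^1)^q$ be the inclusion. Put $M=(X,\emptyset)$ and $G=\Ztr(Y,\emptyset)$. There is a class $\xi\in H^q_\Nis(M,G)$ whose image in $H^q_t(M',G)$ has infinite order, for every test class and every \'etale $M'\to M$ with $M'$ proper and nonempty.
\end{thm}

As a sheaf on $\MSm$, $R^q\tau^tG$ is associated with $H^q_t(-,G)$ for every test class, by Proposition \ref{gabriel}. So this proves Theorem \ref{T3}\,(2).

\begin{proof}
For $q=1$, let $\delta\in H^1_\Nis(\mathbf P^1,j_!\Z)$ be the boundary of the characteristic function of $0$ on $\{0,\infty\}$. In general, let $\delta\in H^q_\Nis(X,j_!\Z)$ be the exterior product of $q$ such classes. The identity of $Y$ gives a map $j_!\Z\to G_M$. Let $\xi$ be the image of $\delta$.

Since $G$ is an $\et$-sheaf, Lemma \ref{torsion} reduces us to $t=\Nis$. By Theorem \ref{classical}, it suffices to show that $\xi$ has infinite order in $H^q_\Nis(\ol N,G_N)$ for a cofinal system of $N\in\Sig{M'}$. We take those for which $\ol N$ is normal and the map to $M$ extends to $\pi:\ol N\to X$. The morphism $\pi$ is proper and generically \'etale.

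Let $\ol W$ be connected and \'etale over $\ol N$, and let $\alpha\in G(W)$. Let $m(\alpha)$ be the coefficient in $\alpha$ of the graph $W^\circ\times_XY$. If $m(\alpha)\ne0$, then the closure $\ol W\times_XY$ of this graph is proper over $\ol W$, so $\ol W$ maps into $Y$. As $m$ commutes with \'etale pull-back, it defines a retraction of $\pi^*j_!\Z\to G_N$. We are thus reduced to showing that $\pi^*\delta$ has infinite order.

Let $n$ be invertible in $k$. By the K\"unneth formula, the image of $\delta$ generates the \'etale cohomology group $H^q_c(Y_{\bar k},\Z/n)\simeq\Z/n$. By Poincar\'e duality, there is an $\eta\in H^q(Y_{\bar k},\Z/n(q))$ such that $\delta\cup\eta$ has trace $1$. Then $\pi^*\delta\cup\pi^*\eta$ has trace $\deg\pi$. So if $m\,\pi^*\delta=0$, every such $n$ divides $m\deg\pi$. Hence $m=0$.
\end{proof}

\begin{remark}\label{error}
This contradicts \cite[Theorem 5.1.1]{II}, which is deduced from \cite[Theorem 5.4.1]{II}. The example in our introduction already contradicts the latter. In its proof, the groups $L^\tau(Z\times_{\ol M}\ol U)$ are defined by a properness condition on closures in a product with $\ol M$. Membership in $\tau_!\tau^*\Ztr(U)$ requires properness in the product with $\ol U$, and the local sections used there do not preserve this.
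\end{remark}

\subsection{Splitting covers along the boundary}
The next lemma is a variant of F.~K.~Schmidt's theorem on fields with two independent henselian valuations (see \cite[\S4.4]{EP}).

\begin{lemma}\label{schmidt}
Let $(K,V)$ be henselian, with $V\ne K$. Let $B\subset K$ be a strictly henselian local ring such that $V[B]=K$. Then $K$ contains a separable closure of the fraction field $\kappa$ of $B$.
\end{lemma}

\begin{proof}
We may assume that the maximal ideal $\fn$ of $B$ is nonzero. As $V[B]=K$, the valuation takes arbitrarily negative values on $B$, hence on $\fn$. For $b,b'\in B$ with $b\ne0$, and $m\in\fn$, we have
\[\frac{b'm}{1+mb}\in\fn,\qquad \frac{b'}{b}-\frac{b'm}{1+mb}=\frac{b'}{b(1+mb)}.\]
So $\fn$ is dense in $\kappa$ for the valuation topology.

Let $P\in\kappa[T]$ be the minimal polynomial of a generator of a Galois extension of degree $n$. By density, there are monic $Q\in B[T]$ arbitrarily close to $P$ with $Q\equiv T^{n-1}(T-1)\pmod\fn$. Each has a root $b\in B$. As $Q$ approaches $P$, the value $v(b)$ stays bounded below, so $v(P(b))$ becomes arbitrarily large. Hence, for a suitable $Q$, some root $\alpha$ of $P$ is closer to $b$ than to any other root of $P$. By Krasner's lemma, $\alpha\in K(b)=K$.
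\end{proof}

\begin{prop}\label{split}
Let $M$ be proper, $W\to M$ minimal and \'etale, and $U\to W$ an $\et$-cover. There is an $\et$-cover $M'\to M$ in $\MSm$ such that $U\sqcup(W^\circ,\emptyset)\to W$ becomes a $\Nis$-cover after base change to $M'$.
\end{prop}

\begin{proof}
Assume that $U\to W$ is minimal. Points with $\mu_W=0$ lift to $(W^\circ,\emptyset)$. By Lemma \ref{interior} and quasi-compactness, it suffices to prove the following. Each geometric point of $M^\circ$ has an \'etale neighbourhood $X'$ such that a henselian point $w$ of $W$ lifts to $U$ whenever $\mu_W(w)>0$ and the image of $w$ in $M^\circ(K)$ comes from $X'(K)$.

Suppose that this fails, and let $A$ be the strict henselization at the geometric point. Choose a counterexample for each affine $X'$. Take their ultraproduct, along an ultrafilter containing the set of refinements of each neighbourhood. By \eqref{los}, we get a henselian point $w$ of $W$ with $\mu_W(w)>0$ that does not lift to $U$. Its image in $M^\circ$ factors through a homomorphism $\phi:A\to K$.

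Let $R=V[\phi(A)]$, a coarsening of $V$. There are two morphisms $\Spec R\to\ol M$, one through $\ol W$ and one through $\Spec A$. They agree, by separatedness. So $\Spec R$ maps into $M^\circ$, and hence into $W^\circ$ by minimality. Since $\mu_W(w)>0$, we have $R\ne V$. By Lemma \ref{glue}, the induced point of $W$ over the residue $(R/\fm_R,V/\fm_R)$ does not lift to $U$ either. Replacing $w$ by this point, we may assume that $V\ne K$ and $V[\phi(A)]=K$.

By Lemma \ref{schmidt}, $K$ contains a separable closure of the fraction field of $\phi(A)$. The point $w$ is defined over this subfield, because $W^\circ\to M^\circ$ is \'etale. So $w$ lifts to $U$, a contradiction.
\end{proof}

\subsection{Vanishing}
A \emph{boundary sheaf} is a sheaf on $\uMSm$ vanishing on all pairs $(X,\emptyset)$. Minimal covers of such pairs are again of this form. So sheafification preserves this vanishing.

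\begin{lemma}\label{boundary}
Let $H$ be a boundary $\Nis$-sheaf which is $\et$-locally zero. For every $p\ge0$, the presheaf $H^p_\Nis(-,H)$ is $\et$-locally zero on $\MSm$.
\end{lemma}

\begin{proof}
Let $M$ be proper. A class in $H^p_\Nis(M,H)$ comes from $H^p_\Nis(\ol N,H_N)$ for some $N\in\Sig M$. Cohomology commutes with filtered colimits. So the class comes from a subsheaf $H'\subset H_N$ generated by one section $\sigma\in H(W)$, with $\ol W$ \'etale over $\ol N$ and possibly disconnected.

The section $\sigma$ dies on an $\et$-cover of $W$, and also on $(W^\circ,\emptyset)$. By Proposition \ref{split}, it dies on $W\times_MM'$ for an $\et$-cover $M'\to M$ in $\MSm$. We may assume that there is a morphism $\pi:\ol M'\to\ol N$. Then $\pi^*H'\to H_{M'}$ is zero, so the class dies on $M'$.
\end{proof}

\begin{thm}\label{vanishing}
Let $t=\Nis$ or $\et$, and let $M$ be proper with $\dim\ol M=n$. For every $t$-sheaf $G$ on $\uMSm$ and every $q>n$, the sheaf $\mathcal R^qG$ on $\MSm$ associated with $H^q_t(-,G)$ vanishes on all proper pairs \'etale over $M$.
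\end{thm}

For $G\in\uMST_t$ we have $\mathcal R^qG=R^q\tau^tG$, so this proves Theorem \ref{T3}\,(1).

\begin{proof}
If $N\to M$ is ambient and \'etale, then $\dim\ol N\le n$ by the dimension inequality \cite[IV, 5.6.5]{EGA}. Hence $\dim N^\infty<n$. Nisnevich cohomology of a Noetherian scheme vanishes above its dimension \cite[\S1.2]{KS}. So, by Theorem \ref{classical}, the following holds on all pairs \'etale over $M$:
\begin{equation}\label{cd}
H^q_\Nis(-,G)=0\text{ for }q>n,\text{ and for }q\ge n\text{ if }G\text{ is a boundary sheaf.}
\end{equation}
This settles the case $t=\Nis$.

Let $t=\et$, and suppose first that $G$ is a boundary sheaf. Let $\mathcal H^r$ be the $\Nis$-sheaf associated with $H^r_\et(-,G)$. It is a boundary sheaf by Theorem \ref{classical}, and it is $\et$-locally zero for $r>0$. Restrict the Leray spectral sequence
\[H^p_\Nis(-,\mathcal H^r)\Rightarrow H^{p+r}_\et(-,G)\]
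to $\MSm$, and sheafify it for $\et$. The terms with $r>0$ vanish, by Lemma \ref{boundary}. By \eqref{cd}, $\mathcal R^qG$ therefore vanishes for $q\ge n$ on proper pairs \'etale over $M$.

For general $G$, put $F(X)=G(X,\emptyset)$ and $\widetilde G(N)=F(N^\circ)$. By Lemmas \ref{interior} and \ref{sites}, we have $H^q_\et(N,\widetilde G)=H^q_\et(N^\circ,F)$. Using Lemma \ref{interior} again, we get $\mathcal R^q\widetilde G=0$ for $q>0$. The kernel $G_1$ and the cokernel $G_2$ of $G\to\widetilde G$ are boundary sheaves. If $G'$ is the image, we have exact sequences
\[\mathcal R^{q-1}G_2\to\mathcal R^qG'\to\mathcal R^q\widetilde G,\qquad \mathcal R^qG_1\to\mathcal R^qG\to\mathcal R^qG'.\]
They give the required vanishing for $q>n$.
\end{proof}

\section{Passage to derived categories}

\subsection{Full faithfulness and essential image}
For the Nisnevich topology over a field, the full faithfulness below is \cite[Theorem 7.5.1]{II}, whose proof there uses the exactness of $\tau^\Nis$. The description of the image is stated without proof in \cite[Remark 7.5.2]{II}.

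\begin{thm}\label{derived}
Suppose that $\sV$ is closed under coarsening. Then $\tau_t$ identifies $D^+(\MST_t)$ with the full subcategory of $D^+(\uMST_t)$ of complexes whose cohomology sheaves lie in the essential image of $\tau_t$. For $t=\Nis$ or $\et$, the same holds for the unbounded derived categories.
\end{thm}

\begin{proof}
As $\tau_t$ is exact, its extension to derived categories is left adjoint to $R\tau^t$. Let $C$ be a complex in $\uMST_t$ with cohomology sheaves in the image of $\tau_t$. We claim that the canonical maps
\begin{equation}\label{edge}
H^i(R\tau^tC)\to\tau^tH^i(C)
\end{equation}
are isomorphisms. For $C$ bounded below, this follows from \eqref{acyclic} and the hypercohomology spectral sequence.

Now let $t=\Nis$ or $\et$, and let $C$ be unbounded. Fix a proper $M$ with $\dim\ol M=n$. Let $\rho$ be the exact functor restricting sheaves to the proper pairs \'etale over $M$. By Theorem \ref{vanishing}, the functor $\rho\tau^t$ has cohomological dimension at most $n$. For such a functor, the $i$-th hypercohomology of any complex is that of its canonical truncation to degrees $[i-n,i]$; see \cite[Tag 07K7]{St}. By the bounded case, $\rho$ takes \eqref{edge} to an isomorphism. Since $M$ is arbitrary, the claim follows.

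Through \eqref{edge}, the derived unit, and the derived counit at such a $C$, induce on cohomology the unit and counit of $(\tau_t,\tau^t)$. These are isomorphisms, because $\tau_t$ is fully faithful.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\section{Necessity of the coarsening condition}\label{s:converse}

Let $\sV$ be any test class, with topology $t$. Let $\sV'$ be the class of all coarsenings of its members. Coarsening commutes with ultraproducts, with finite extensions and with passage to residues. So $\sV'$ is a test class closed under coarsening. Its topology $t'$ is coarser than $t$.

\subsection{Zero-cycles of degree one}

\begin{lemma}\label{degree}
Suppose that $\tau_!\tau^*$ preserves $\uMST_t$. Let $f:U\to M$ be a minimal $t$-cover, and $x$ a $\sV'$-point of $M$ over $K$. Then the fibre $U^\circ\times_{M^\circ}\Spec K$ contains points $y_i$ with $\mu_U(y_i)<\infty$ whose degrees over $K$ have greatest common divisor $1$.
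\end{lemma}

\begin{proof}
Write $\mu_M=d+\infty c$ and $\mu_U=d+\infty e$, with $e\ge c$. Put
\[G=\ul a_t\Coker\bigl(\Ztr(U^{[1]})\to\Ztr(M^{[1]})\bigr).\]
The tautological section of $G$ on $M^{[1]}$ defines an element of $\tau_!\tau^*G(M)$ that dies on $U$. Since $\tau_!\tau^*G$ is a sheaf, this element is zero. So the section dies on some $M^{[r]}$. Hence there are a $t$-cover $g:N\to M^{[r]}$ and a correspondence $\beta\in\uMCor(N,U^{[1]})$ with $f\circ\beta=g$ in $\Cor(N^\circ,M^\circ)$.

The valuation ring $V'$ of $x$ is a coarsening of some $V$ with $(K,V)\in\sV$. With respect to $V$, the point $x$ is a point of the proper pair $M^{[r]}$. So it lifts to a point $z$ of $N$. By (C1), the base change of $\beta$ along $z$ is a zero-cycle on $U^\circ\times_S\Spec K$ whose push-forward is $[x]$. Its points $y_i$ above $x$ therefore have degrees with greatest common divisor $1$. With respect to $V$, admissibility of $\beta$ gives
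\[d(x)+e(y_i)\le\mu_N(z)=d(x)+r\,c(x).\]
This inequality passes to $V'$, for which $c(x)=0$. So $e(y_i)=0$ with respect to $V'$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
(1) The condition is sufficient, by Theorem \ref{T2}\,(1). Conversely, suppose that $\tau_!\tau^*$ preserves $\uMST_t$. By Proposition \ref{gabriel}, it suffices to show that $t$ and $t'$ have the same locally zero objects in $\uMPST$. So let $F\in\uMPST$, and let $\sigma\in F(M)$ die on a minimal $t$-cover $U$. We show that $\sigma$ dies on a $t'$-cover.

Let $x$ be a tight $\sV'$-point of $M$, with $A$ and $\kappa$ as in \S\ref{s:finite}. Take $y_i$ as in Lemma \ref{degree}, of degrees $n_i$. As $\kappa$ is separably closed in $K$, the $y_i$ come from points of the same degrees in the fibre over $\kappa$. These extend to finite \'etale local $A$-algebras. Spread them out and apply Lemma \ref{spread}. We get a minimal \'etale $N_x\to M$ to which $x$ lifts, and finite \'etale morphisms $Z_i\to N_x^\circ$ of degrees $n_i$, such that each $(Z_i,\mu_{N_x})\to M$ factors through $U$.

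By (C3), each $n_i$ kills $\sigma|_{N_x}$. So $\sigma|_{N_x}=0$. By Lemma \ref{compact}, finitely many $N_x$ form a $t'$-cover.

(2) Let $X\subset\mathbf A^n_S$ be the scheme of monic separable polynomials of degree $n$. Let $Y\to X$ be the finite \'etale cover obtained by adjoining a root. Take $(K,V)\in\sV$, and an irreducible polynomial $x\in X(K)$. Apply Lemma \ref{degree} to $(Y,\emptyset)\to(X,\emptyset)$, with the trivial valuation on $K$. The fibre over $x$ is a single point of degree $n$, so $n=1$. Hence every member of $\sV$ has separably closed underlying field, and $t=\et$.

The class defining $\set$ does not have this property. It contains $\bar\kappa(\!(T)\!)$ with its usual valuation, where $\bar\kappa$ is an algebraic closure of a residue field of $S$. \qed

\end{document}
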